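\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{Varieties of Small Codimension Have Large Geometric Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth $n$-fold of large degree $d$ in $\P^{n+k}$, $n\geq k+2$, has geometric genus at least a constant times $d^{1+n/k}$, and that the same bound holds for threefolds in $\P^5$. The exponent is optimal. More generally, we prove the sharp estimate expected by Beorchia, Ciliberto and Di Gennaro in all three cases that they left open.
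\end{abstract}

\maketitle

\section*{Introduction}

Beorchia, Ciliberto and Di Gennaro \cite{BCD} bound from below the geometric genus $p_g$ of a smooth $n$-fold of degree $d$ and small codimension $k$ in a fixed variety. The expected order of the bound is $d^{1+n/k}$. They reach it under some of their hypotheses and leave three cases open. For threefolds in a fivefold such as $\P^5$ they obtain $d^2$ instead of $d^{5/2}$. Under their hypotheses (B) and (D), which include all $n$-folds in $\P^{n+k}$ with $n\geq k+2$, they obtain $d^{n/k}$. The following theorem settles these cases. We write $H$ for the hyperplane class and $Y^{(i)}$ for a general $i$-dimensional linear section of a variety $Y$.

\subsection*{Theorem 1}{\itshape
Let $V\subset\P^r$ be a complex projective variety of dimension $n+k$, with $n\geq2$ and $k\geq1$. Consider the smooth $n$-dimensional subvarieties $X\subset V$ whose class in $H_{2n}(V,\mathbb Q)$ is a multiple of the class of $V^{(n)}$. Assume one of the following:
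\begin{itemize}
\item[(a)] $n\geq k$, $V^{(2k)}$ is smooth, and $K_X$ is numerically a rational multiple of $H$;
\item[(b)] $k=2$, $V$ is smooth, and $\NS(V)\cong\mathbb Z$.
\end{itemize}
There are constants $\lambda>0$ and $d_0$, depending only on $V$ and $n$, such that every such $X$ of degree $d\geq d_0$ satisfies
$$p_g(X)\ \geq\ \lambda\, d^{\,1+n/k}.$$
Moreover, for $1\leq i\leq n-1$, the ratio $p_g(X^{(i)})/p_g(X)$ tends to zero as $d\to\infty$, uniformly in $X$.}
\vspace{.35cm}

When $V$ is smooth, complete intersections of $k$ hypersurfaces of equal degree show that the exponent cannot be raised. Corollary 4.3 puts the result in the form used in \cite{BCD}. It also removes the assumption $n\geq(r+1)/2$, which is needed there even for the weaker exponent.

These questions go back to the theorem of Ellingsrud and Peskine \cite{EP} that smooth surfaces of large degree in $\P^4$ are of general type, and to its extensions in \cite{BOSS}, \cite{S} and \cite{CD}. A second motivation is Hartshorne's conjecture \cite{H} that a smooth $n$-fold in $\P^{n+k}$ with $n>2k$ is a complete intersection. Our proof shows that several numerical predictions of the conjecture hold up to a constant factor, in the wider range $n\geq k+2$.

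\subsection*{Theorem 2}{\itshape
Let $X\subset\P^{n+k}$ be a smooth complex $n$-fold with $k\geq1$ and $n\geq k+2$. There is a smooth $n$-dimensional complete intersection $X'\subset\P^{n+k}$ such that the following invariants of $X$ and $X'$ agree up to a factor bounded in terms of $n$ and $k$: the degree, every value of the Hilbert function, the degrees of the Chern classes of the normal bundle, and $1+p_g$.}
\vspace{.35cm}

We do not determine the best constants. Nor do we treat arbitrary $n$-folds in $\P^{2n-1}$ or $\P^{2n}$ of codimension at least 3.

\section{Outline of Proof}

We work over $\C$, and varieties are irreducible. Throughout, $X\subset\P^r$ is a smooth variety of dimension $n\geq2$, degree $d$ and codimension $\rho=r-n\geq1$. Its normal bundle $N$ in $\P^r$ is globally generated. The Hilbert function of the homogeneous coordinate ring of a variety $Y$ is denoted by $h_Y$.

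We write $A\lesssim B$ if $A\leq CB$ for a positive constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. In Sections 2 and 3 the constants depend only on $r$. In Section 4 they may also depend on $V$.

By a \emph{positive monomial} on a smooth projective variety we mean a product of Chern classes of globally generated vector bundles. We use two standard consequences of Kleiman's transversality theorem on Grassmannians. First, a positive monomial is represented by a nonnegative cycle with no component in a prescribed proper closed subset. Second, a Schur polynomial of a globally generated bundle $E$ has nonnegative intersection with every positive monomial $\Pi$ of complementary degree. In particular,
\begin{equation}\label{schur}
0\ \leq\ c_j(E)\cdot\Pi\ \leq\ c_1(E)\,c_{j-1}(E)\cdot\Pi .
\end{equation}

In Section 2 we attach to $X$ the degrees $\delta_1\leq\dots\leq\delta_\rho$ of its successive smallest equations. By work of Chardin and Philippon \cite{CP} and Walsh \cite{W}, these control the degree and the Hilbert function of $X$ as if $X$ were a complete intersection. We include proofs, and we arrange for the equations to have independent differentials at a general point of $X$.

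The main step is in Section 3. The differentials of all the equations except the last define a quotient of $N$ of corank one. We bound the Chern classes of this quotient by counting isolated degeneracy points of sections, and obtain
$$\delta_\rho\cdot c_j(N)H^{n-j}\ \lesssim\ d\cdot c_1(N)H^{n-1}\qquad (j\geq1).$$

Section 4 proves the theorems. In case (a), write $K_X\equiv eH$. The self-intersection formula makes some $c_j(N)H^{n-j}$ of size at least $d^2$, so $e\gtrsim\delta_\rho$. This is the range in which the Hilbert function has size $d\,e^n$, and we show that $p_g(X)$ has that size too. In case (b) we use Riemann--Roch and, as in \cite{S} and \cite{CD}, the positivity of the normal bundle. The leading term dominates unless $\delta_\rho$ is comparable to $d$. In that case $X$ lies on an $(n+1)$-fold of bounded degree, and a result of \cite{BCD} applies.

\section{The Equations of a Projective Variety}

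We define forms $g_1,\dots,g_\rho$ vanishing on $X$ as follows. Suppose $j<\rho$ and that $g_1,\dots,g_j$ have been chosen so that every component of their zero set containing $X$ has codimension $j$. Let $\delta_{j+1}$ be the least degree $t$ such that, for each of these components, some form of degree $t$ vanishes on $X$ but not on that component. A general form of degree $\delta_{j+1}$ vanishing on $X$ then vanishes on none of them. Let $g_{j+1}$ be any form with this property.

Each component at one stage contains a component at the next, so $\delta_1\leq\dots\leq\delta_\rho$. By minimality, for $0\leq j<\rho$ there is a component $Y_j\supset X$ of $\{g_1=\dots=g_j=0\}$, of codimension $j$, such that
\begin{equation}\label{same}
h_X(t)=h_{Y_j}(t)\qquad\text{for } t<\delta_{j+1}.
\end{equation}
Set $Y_\rho=X$ and $\delta_{\rho+1}=\infty$, so that \eqref{same} also holds for $j=\rho$. B\'ezout's theorem gives $\deg Y_j\leq\delta_1\cdots\delta_j$.

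We recall Chardin's bound \cite{Ch}: a projective variety $Y$ of dimension $y$ satisfies
\begin{equation}\label{chardin}
h_Y(t)\ \leq\ \deg Y\binom{t+y}{y}\qquad\text{for all } t\geq0.
\end{equation}
The next lemma is a bound in the other direction, in the style of \cite{CP}.

\begin{lem}\label{lower}
Let $Y$ be a component of $\{g_1=\dots=g_j=0\}$ of dimension $y=r-j$, and let $\sigma=\sum_{a\leq j}(\delta_a-1)$. Then
$$h_Y(t)\ \geq\ \deg Y\binom{t-\sigma+y}{y}\qquad\text{for } t\geq\sigma.$$
\end{lem}
\begin{proof}
Let $D=\deg Y$, and let $\ell_0,\dots,\ell_y$ be general linear forms. The $j$-plane $\{\ell_1=\dots=\ell_y=0\}$ meets $Y$ transversally at points $p_1,\dots,p_D$. These are isolated zeros of $g_1,\dots,g_j$ on the plane, and they lie in its affine part $\ell_0=1$. Let $x=(x_1,\dots,x_j)$ be coordinates on this affine part. Write
$$g_a(x)-g_a(x')=\sum_{b=1}^j G_{ab}(x,x')\,(x_b-x'_b),\qquad \deg G_{ab}\leq\delta_a-1,$$
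and set $\Delta(x,x')=\det(G_{ab})$. This polynomial has degree at most $\sigma$.

Let $A_i$ be the Artin local ring of $\{g_1=\dots=g_j=0\}\subset\C^j$ at $p_i$. By Cramer's rule, the image of $\Delta(x,p_l)$ in $A_i$ is killed by the ideal of $p_l$. So it is zero for $l\neq i$. For $l=i$ it generates the socle of the complete intersection $A_i$, and in particular is nonzero; this is Wiebe's lemma, see \cite[Section 2.3]{BH}. Choose a linear functional on $A_i$ taking the value 1 on $\Delta(x,p_i)$, and apply it to $\Delta(x,x')$ in the variable $x$. The result is a polynomial in $x'$ of degree at most $\sigma$ that equals 1 at $p_i$ and vanishes at the other $p_l$. Extend it to a form $v_i$ of degree $\sigma$ on $\P^r$.

Every nearby fiber of the projection $(\ell_0:\dots:\ell_y)$ contains $D$ points of $Y$ at which the matrix of values of the $v_i$ is invertible. Hence the $v_i$ are linearly independent over $\C[\ell_0,\dots,\ell_y]$ in the coordinate ring of $Y$. The bound follows.
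\end{proof}

\begin{prop}\label{hilbert}
We have $d\asymp\delta_1\cdots\delta_\rho$, and for all integers $t\geq1$,
$$h_X(t)\ \asymp\ \phi(t):=t^n\prod_{i=1}^\rho\min(t,\delta_i).$$
\end{prop}
\begin{proof}
For $t\leq\delta_1$ we have $\phi(t)=t^r$ and
$$\binom{t-1+r}{r}=h_X(t-1)\leq h_X(t)\leq\binom{t+r}{r},$$
so the estimate holds there. Let $1\leq j\leq\rho$ and assume it holds for $t\leq\delta_j$. Since $X\subset Y_j$, inequality \eqref{chardin} gives
$$\deg Y_j\cdot\delta_j^{\,r-j}\ \gtrsim\ h_{Y_j}(\delta_j)\ \geq\ h_X(\delta_j)\ \gtrsim\ \delta_1\cdots\delta_j\cdot\delta_j^{\,r-j}.$$
Therefore $\deg Y_j\asymp\delta_1\cdots\delta_j$.

Now let $\delta_j\leq t\leq\delta_{j+1}$, so that $\phi(t)=\delta_1\cdots\delta_j\,t^{r-j}$. The upper bound on $h_X(t)$ follows from \eqref{chardin} for $Y_j$. If $t\leq4r\delta_j$, then
$$h_X(t)\geq h_X(\delta_j)\gtrsim\phi(\delta_j)\gtrsim\phi(t).$$
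If $t>4r\delta_j$, then $t-1-\sigma\geq t/2$ in the notation of Lemma \ref{lower}. That lemma and \eqref{same} give
$$h_X(t)\ \geq\ h_X(t-1)\ =\ h_{Y_j}(t-1)\ \gtrsim\ \deg Y_j\cdot t^{r-j}\ \gtrsim\ \phi(t).$$
This completes the induction. The estimate for $d$ is the estimate for $\deg Y_\rho$.
\end{proof}

The hypersurfaces $g_j=0$ may be tangent along $X$. We can correct this at the cost of a bounded factor in the degrees.

\begin{prop}\label{transverse}
There are forms $f_1,\dots,f_\rho$ vanishing on $X$, with $\deg f_j\lesssim\delta_j$, whose differentials are independent at a general point of $X$.
\end{prop}
\begin{proof}
Work in an affine chart that meets $X$, with coordinates $x_1,\dots,x_r$. Let $(R,\m)$ be the local ring of $\P^r$ at the generic point of $X$. We must find a regular system of parameters of $R$ with the stated degrees.

Let $\mu$ be the length of $R/(g_1,\dots,g_\rho)$. This is the intersection multiplicity of the $g_j$ along $X$, so the refined B\'ezout theorem \cite[Section 12.3]{F} gives $\mu d\leq\delta_1\cdots\delta_\rho$. Hence $\mu\lesssim1$ by Proposition \ref{hilbert}. Note that $\m^\mu\subset(g_1,\dots,g_\rho)$.

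Suppose $f_1,\dots,f_j$ have been found, with $0\leq j<\rho$. Then $\bar R=R/(f_1,\dots,f_j)$ is regular of dimension $\rho-j$. Let $\bar\m$ be its maximal ideal. If $g_1,\dots,g_{j+1}$ all lay in $\bar\m^{\mu+1}$, Nakayama's Lemma would give $\bar\m^\mu\subset(g_{j+2},\dots,g_\rho)\bar R$. This is impossible, since the last ideal has only $\rho-j-1$ generators. So some $g\in\{g_1,\dots,g_{j+1}\}$ has order $\nu$ in $\bar R$ with $1\leq\nu\leq\mu$.

Renumber the coordinates so that $\det(\partial f_a/\partial x_b)_{a,b\leq j}$ is a unit in $R$. For $l>j$, define
$$D_l(u)=\det\frac{\partial(f_1,\dots,f_j,u)}{\partial(x_1,\dots,x_j,x_l)}.$$
These derivations kill $f_1,\dots,f_j$ and generate the module of $\C$-derivations of $\bar R$. In characteristic zero it follows that, for each nonzero element of $\bar\m$, one of them lowers the order by exactly one. Each $D_l$ raises the degree of a polynomial by at most $\sum_{a\leq j}\deg f_a$. Applying $\nu-1$ of them to $g$, we get a polynomial $f_{j+1}$ of order one in $\bar R$ with
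$$\deg f_{j+1}\ \leq\ \delta_{j+1}+\mu\sum_{a\leq j}\deg f_a\ \lesssim\ \delta_{j+1}.$$
After $\rho$ steps, homogenize the $f_j$.
\end{proof}

\section{Chern Classes of the Normal Bundle}

The first lemma is a form of the Chern class inequality that Amerik, Rovinsky and Van de Ven \cite{ARV} use to bound degrees of morphisms. They treat top Chern classes, and we need the intermediate ones.

\begin{lem}\label{compare}\ \\
(1) Let $Z$ be smooth and projective of pure dimension $j\geq1$, and let $F$ be a globally generated bundle of rank $m\geq j$ on $Z$. If the degeneracy scheme of some $m-j+1$ sections of $F$ has $\nu$ reduced isolated points, then $\nu\leq\int_Zc_j(F)$.\\
(2) Let $E\to F$ be a map of globally generated bundles on a smooth projective variety that is generically an isomorphism. Then $c_j(E)\cdot\Pi\leq c_j(F)\cdot\Pi$ for every $j$ and every positive monomial $\Pi$ of complementary degree.
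\end{lem}
\begin{proof}
(1) At a reduced isolated point the sections have rank exactly $m-j$, since otherwise all the maximal minors would vanish to order two. Near such a point the degeneracy scheme is therefore the transversal zero locus of $j$ functions. So the $\nu$ points persist under a small perturbation of the sections. A general perturbation degenerates at exactly $\int_Zc_j(F)$ points.

(2) We may assume $1\leq j\leq m$, where $m$ is the rank. Represent $\Pi$ by a nonnegative cycle with no component in the locus where $E\to F$ fails to be an isomorphism. Let $Z$ be a resolution of one component. On $Z$, a general set of $m-j+1$ sections of $E$ degenerates at $\int_Zc_j(E)$ reduced points, all outside that locus. Apply (1) to the images of these sections in $F$, and sum over the components.
\end{proof}

Let $f_1,\dots,f_\rho$ be as in Proposition \ref{transverse}. For $0\leq l\leq\rho$, the differentials of $f_1,\dots,f_l$ define a generically surjective map
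$$N\longrightarrow F_l:=\bigoplus_{a\leq l}\O_X(\deg f_a).$$
Its kernel gives a rational section of a Grassmann bundle of $N$. Choose a birational morphism $\widetilde X\to X$, with $\widetilde X$ smooth and projective, that resolves all these rational sections. We omit pullbacks from the notation. On $\widetilde X$ the map factors as
$$N\longrightarrow Q_l\longrightarrow F_l,$$
where $Q_l$ is a quotient bundle of $N$ of rank $l$, and the second arrow is generically an isomorphism. Since $Q_l$ is globally generated, Lemma \ref{compare}(2) gives
\begin{equation}\label{quot}
c_i(Q_l)\cdot\Pi\ \lesssim\ \delta_l\,\delta_{l-1}\cdots\delta_{l-i+1}\; H^i\cdot\Pi\qquad(0\leq i\leq l)
\end{equation}
for every positive monomial $\Pi$ of degree $n-i$. In particular, as $Q_\rho=N$,
\begin{equation}\label{first}
c_1(N)H^{n-1}\ \lesssim\ d\,\delta_\rho .
\end{equation}
The next result reverses this inequality whenever some Chern class of $N$ has degree $\gtrsim d^2$.

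\begin{prop}\label{key}
For $1\leq j\leq\min(n,\rho)$,
$$\delta_\rho\cdot c_j(N)H^{n-j}\ \lesssim\ d\cdot c_1(N)H^{n-1}.$$
\end{prop}
\begin{proof}
Let $Q=Q_{\rho-1}$. The kernel of $N\to Q$ is a line bundle of class $c_1(N)-c_1(Q)$. So
$$c_j(N)=c_1(N)\,c_{j-1}(Q)-\bigl(c_1(Q)c_{j-1}(Q)-c_j(Q)\bigr).$$
By \eqref{schur}, and then \eqref{quot} with $\Pi=c_1(N)H^{n-j}$,
$$c_j(N)H^{n-j}\ \leq\ c_{j-1}(Q)\,c_1(N)H^{n-j}\ \lesssim\ \delta_1\cdots\delta_{\rho-1}\;c_1(N)H^{n-1}.$$
Multiply by $\delta_\rho$ and use Proposition \ref{hilbert}.
\end{proof}

\section{The Geometric Genus}

Sections 4.1 and 4.2 prove the two cases of Theorem 1. Section 4.3 deduces the estimate expected in \cite{BCD} and Theorem 2. Until then, $X\subset V$ is as in Theorem 1, and $d$ is large in terms of $V$. The class of $X$ is $\alpha[V^{(n)}]$, where $\alpha=d/\deg V$.

We will need a simple upper bound for spaces of sections.

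\begin{lem}\label{sections}
Let $Y\subset\P^r$ be a smooth variety of dimension $y\geq1$ and degree $d$. If $M$ is a line bundle on $Y$ with $M\cdot H^{y-1}\leq ud$ for some real $u\geq0$, then $h^0(Y,M)\leq d(u+1)^y$.
\end{lem}
\begin{proof}
For a curve, $h^0(M)\leq ud+1$. If $y>1$, then $M-iH$ has no sections for $i>u$, so
$$h^0(Y,M)\ \leq\ \sum_{0\leq i\leq u}h^0\bigl(Y^{(y-1)},M-iH\bigr).$$
Now use induction on $y$.
\end{proof}

\subsection{Numerically Subcanonical Varieties}

Assume (a), and write $K_X\equiv eH$ with $e\in\mathbb Q$.

\begin{prop}\label{subcan}
We have $e\asymp\delta_\rho\gtrsim d^{1/k}$ and $p_g(X)\asymp d\,e^n$.
\end{prop}
\begin{proof}
Cut $X\subset V$ by a general linear space of codimension $n-k$ to get $Z\subset W$, with $Z$ and $W$ smooth of dimensions $k$ and $2k$. The class of $Z$ in $W$ is $\alpha H^k$, so the self-intersection formula gives
$$\int_Zc_k(N_{Z/W})=\frac{d^2}{\deg V}.$$
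Let $N_W$ be the normal bundle of $W$ in the linear space. On $Z$ we have $c(N_{Z/W})=c(N)/c(N_W)$.

Fix $m$ such that the ideal of $V$ is generated in degrees at most $m$. Then $F=N_W^\vee(m)$ is globally generated, and $1/c(N_W)$ is a fixed polynomial in $H$ and the $c_i(F)$. Also $(r-n-k)mH-c_1(F)=c_1(N_W)$ is globally generated. Using \eqref{schur}, we may therefore bound each $c_i(F)$ occurring in a positive monomial by a constant times $H^i$. Thus
$$d^2\ \lesssim\ \sum_{j=0}^kc_j(N)H^{n-j}.$$
The term $j=0$ equals $d$, so $c_j(N)H^{n-j}\gtrsim d^2$ for some $1\leq j\leq k$. Proposition \ref{key} and \eqref{first} now give $c_1(N)H^{n-1}\asymp d\,\delta_\rho$. Since $c_1(N)\equiv(e+r+1)H$, this says $e+r+1\asymp\delta_\rho$.

By Proposition \ref{hilbert},
$$d\,\delta_\rho^{\,n}\ \lesssim\ h_X(\delta_\rho)\ \leq\ h_V(\delta_\rho)\ \lesssim\ \delta_\rho^{\,n+k}.$$
So $\delta_\rho\gtrsim d^{1/k}$. In particular $\delta_\rho$ is large, and $e\asymp\delta_\rho$.

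Lemma \ref{sections} gives $p_g(X)\lesssim d\,e^n$. For the lower bound we must allow for the possibility that $\omega_X$ is not a power of $\O_X(1)$. Let $P$ be the polynomial of degree $n$ with $P(u)=\chi(K_X+uH)$ for integers $u$. By Kodaira vanishing, $P(u)=h^0(K_X+uH)$ for integers $u\geq1$. So for $u=1,\dots,n+1$, Lemma \ref{sections} gives
$$0\ \leq\ P(u)-p_g(X)\ \leq\ \sum_{i=1}^uh^0\bigl(X^{(n-1)},K_X+iH\bigr)\ \lesssim\ d\,e^{n-1}.$$
By Lagrange interpolation,
\begin{equation}\label{interp}
|P(u)-p_g(X)|\ \lesssim\ d\,e^{n-1}\qquad\text{for all real }u\in[0,1].
\end{equation}
Let $t=\lfloor e\rfloor+1$. Then $tH\equiv K_X+(t-e)H$ with $0<t-e\leq1$. Riemann--Roch and Kodaira vanishing give $P(t-e)=h^0(\O_X(t))$. Since $t\gtrsim\delta_\rho$, Proposition \ref{hilbert} yields
$$P(t-e)\ \geq\ h_X(t)\ \gtrsim\ d\,e^n.$$
As $e$ is large, \eqref{interp} gives $p_g(X)\gtrsim d\,e^n$.
\end{proof}

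It follows that $p_g(X)\gtrsim d^{1+n/k}$. By adjunction and Lemma \ref{sections}, $p_g(X^{(i)})\lesssim d\,e^i$. So $p_g(X^{(i)})/p_g(X)\lesssim d^{-1/k}$ for $i<n$. This proves Theorem 1 in case (a).

\subsection{Codimension Two}

Assume (b). Fix an integer $\gamma\geq1$ such that $T_V(\gamma-1)$ is globally generated, and set
$$E=N_{X/V}(\gamma),\qquad L=c_1(E),\qquad a_i=L^iH^{n-i}.$$
Then $E(-1)$ is globally generated. Hence so is $L-2H$, the line bundle $L$ is very ample, and $d=a_0\leq a_1\leq\dots\leq a_n$. The ratios $q_i=a_i/a_{i-1}$ satisfy $q_1\geq\dots\geq q_n$ by the Khovanskii--Teissier inequalities \cite[Section 1.6]{L}.

The self-intersection formula gives $c_2(N_{X/V})=\alpha H^2$, so
$$c_2(E)=\beta H^2+\gamma LH,\qquad\text{where }\beta=\alpha-\gamma^2\asymp d.$$
By \eqref{schur}, $a_n\geq c_2(E)L^{n-2}\geq\beta a_{n-2}$. In other words,
\begin{equation}\label{ratios}
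q_{n-1}\,q_n\ \geq\ \beta.
\end{equation}
Hence $q_i\geq\sqrt\beta$ for $i\leq n-1$, and
\begin{equation}\label{volume}
a_n\ =\ d\,q_1\cdots q_n\ \geq\ d\,\beta^{n/2}\ \gtrsim\ d^{\,1+n/2}.
\end{equation}

Next we bound the genera of the linear sections. We have $K_X=L-2\gamma H+K_V$. So there is a positive integer $m$, depending only on $V$, such that $mL-K_{X^{(i)}}$ is globally generated on $X^{(i)}$ for every $i\geq1$. A very ample line bundle $M$ on an $i$-fold satisfies $h^0(M)\leq M^i+i$. Therefore
\begin{equation}\label{small}
p_g(X^{(i)})\ \leq\ m^ia_i+i\ \lesssim\ a_{n-1}\qquad(1\leq i\leq n-1).
\end{equation}
The Lefschetz hyperplane theorem gives $h^i(\O_X)\leq p_g(X^{(i)})$ in this range. Hence $p_g(X)=\chi(\omega_X)+O(a_{n-1})$.

Let $x_1,x_2$ be the Chern roots of $E$, and let $y_i=x_i-\gamma H$. By Riemann--Roch and the conormal sequence,
$$\chi(\omega_X)=\int_X\td(\Omega_X)=\int_X\td(\Omega_V)\,\frac{\exp(y_1)-1}{y_1}\cdot\frac{\exp(y_2)-1}{y_2}.$$
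Expand this as a polynomial in $H$ and the Chern classes of $E$ and $T_V(\gamma)$. The class $c_1(T_V(\gamma))$ is numerically a fixed multiple of $H$. So by \eqref{schur}, every monomial of degree less than $n$ in $x_1,x_2$ contributes $O(a_{n-1})$. The remaining part is
$$\sum_{j=0}^nw_j\,x_1^{n-j}x_2^j\ =\sum_{0\leq j\leq n/2}(w_j-w_{j-1})\,s_j,$$
where
$$w_j=\frac1{(j+1)!\,(n-j+1)!}\quad(j\geq0),\qquad w_{-1}=0,\qquad s_j=\sum_{i=j}^{n-j}x_1^{n-i}x_2^i.$$
The $s_j$ are the Schur polynomials of $E$ of degree $n$, so they are nonnegative on $X$. Their coefficients are strictly positive, because $w_j/w_{j-1}=(n-j+2)/(j+1)>1$ for $1\leq j\leq n/2$. Finally, $L^n=(x_1+x_2)^n$ is a fixed linear combination of the $s_j$. We conclude that
\begin{equation}\label{rr}
p_g(X)\ \geq\ \epsilon\,a_n-C\,a_{n-1}
\end{equation}
for constants $\epsilon,C>0$ depending only on $V$.

Fix any number $R\geq2C/\epsilon$. We distinguish two cases according to the size of $q_n$. The constants implicit in $\lesssim$ will not depend on $R$.

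\subsection*{Case 1}
Assume $q_n\geq R$. By \eqref{rr} and \eqref{volume},
$$p_g(X)\ \geq\ \epsilon a_n/2\ \gtrsim\ d^{\,1+n/2}.$$
By \eqref{small}, $p_g(X^{(i)})/p_g(X)\lesssim1/R$ for $i<n$.

\subsection*{Case 2}
Assume $q_n<R$. Then $q_1\geq q_{n-1}>\beta/R$ by \eqref{ratios}. The classes $c_1(N)$ and $L$ differ numerically by a fixed multiple of $H$. So \eqref{first} gives $\delta_\rho\gtrsim d/R$ once $d$ is large in terms of $V$ and $R$. By Proposition \ref{hilbert},
$$\deg Y_{\rho-1}\ \leq\ \delta_1\cdots\delta_{\rho-1}\ \lesssim\ R.$$
Thus $X$ lies on an $(n+1)$-fold of degree at most some integer $s$ depending only on $V$ and $R$.

We now use \cite[Theorem 1.1]{BCD}, which states the following. Let $V\subset\P^r$ have dimension $n+2\geq4$, with $V^{(4)}$ smooth and $\NS(V^{(4)})\cong\mathbb Z$. Fix $s$ and $\lambda'<1/((n+1)!\,s^n)$. Then the smooth $n$-folds $X\subset V$ that lie on a reduced $(n+1)$-fold in $\P^r$ of degree at most $s$, and satisfy $p_g(X)\leq\lambda'd^{n+1}$, have bounded degree.

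The hypothesis on $V^{(4)}$ holds by the Lefschetz theorem for Picard groups. So, for $d$ large in terms of $V$ and $R$,
$$p_g(X)\ \geq\ \frac{d^{\,n+1}}{2(n+1)!\,s^n}\ \geq\ d^{\,1+n/2}.$$
Also $K_XH^{n-1}\lesssim d\,\delta_\rho\lesssim d^2$ by \eqref{first}. Hence Lemma \ref{sections} gives $p_g(X^{(i)})\lesssim d^{\,i+1}\leq d^{\,n}$ for $i<n$. For $d$ large we get $p_g(X^{(i)})/p_g(X)\leq1/R$.

\vspace{.35cm}
Taking $R=2C/\epsilon$ in the two cases proves the lower bound in Theorem 1. Since $R$ may be arbitrarily large, the ratios $p_g(X^{(i)})/p_g(X)$ tend to zero. This completes the proof of Theorem 1.

\subsection{Consequences}

The three cases left open in \cite[Theorem 0.1]{BCD} are hypothesis (A) with $n=3$, and hypotheses (B) and (D) with $a=1$, where $a$ is the multiple of the canonical class in the corollary below.

Hypothesis (A) with $n=3$ says that $V$ is a smooth fivefold with $\NS(V)\cong\mathbb Z$ whose algebraic classes of codimension two are multiples of $H^2$. So Theorem 1(b) applies to every smooth threefold in $V$.

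Hypotheses (B) and (D) both imply that $n\geq k+2$, that $V^{(2k)}$ is smooth, and that the algebraic homology classes of dimensions $n$ and $n-1$ on $V$ are multiples of linear sections. Under either hypothesis, every smooth $n$-fold in $V$ has canonical class numerically proportional to $H$, by the Barth--Lefschetz argument of \cite[Sections 2 and 4]{BCD}. That argument does not use their condition $n\geq(r+1)/2$. So Theorem 1(a) applies, with or without this condition.

\begin{cor}
Fix integers $a\geq1$, $b$ and $c$. For $V$ and $\lambda$ as in Theorem 1, the varieties $X$ of that theorem which satisfy
$$h^0(X,aK_X-bH)\ \leq\ \frac\lambda2\,d^{\,1+n/k}+c\sum_{i=1}^{n-1}p_g(X^{(i)})$$
have bounded degree. In particular, this holds in the three open cases of \cite{BCD}.
\end{cor}
\begin{proof}
For $d$ large, $p_g(X)>0$. So
$$h^0(aK_X-bH)\ \geq\ h^0(K_X-bH)\ \geq\ p_g(X)-\max(b,0)\,p_g(X^{(n-1)}),$$
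where the second inequality comes from restricting $K_X-iH$ to a hyperplane section for $0\leq i<b$. Now apply both assertions of Theorem 1.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $V=\P^{n+k}$, so that $\rho=k$. Since $n\geq k+2$, Barth's theorem \cite{Ba} says that $H^2(X,\mathbb Q)$ is spanned by $H$. Thus $X$ satisfies (a).

Let $X'$ be a smooth complete intersection of type $(\delta_1,\dots,\delta_k)$. Its defining equations are an admissible choice of the $g_j$ in Section 2, so $X'$ has the same numbers $\delta_j$ as $X$. Proposition \ref{hilbert} compares the degrees and the Hilbert functions. If $d$ is large, Proposition \ref{subcan} shows that both geometric genera are $\asymp d\,\delta_k^{\,n}$. If $d$ is bounded, both are bounded, by \eqref{first} and Lemma \ref{sections}.

It remains to show that
$$c_j(N)H^{n-j}\ \asymp\ d\,\delta_k\cdots\delta_{k-j+1}\qquad(1\leq j\leq k).$$
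The upper bound is \eqref{quot} with $l=k$. For the lower bound, let $W\subset\widetilde X$ be the preimage of a general linear space of codimension $n-k$. By the self-intersection formula, a general section $\tau$ of $N|_W$ has $d^2$ reduced zeros. Its image in $Q_{k-j}$ vanishes on a smooth subscheme $Z\subset W$ of pure dimension $j$ and class $c_{k-j}(Q_{k-j})$. This subscheme contains the zeros of $\tau$, and at each of them the derivative of $\tau$ embeds the tangent space of $Z$ in the fiber of $N$.

Choose $k-j$ further sections of $N$ that span a complement to this image at each of the $d^2$ points. Together with $\tau$, they have a degeneracy scheme on $Z$ in which these points are reduced and isolated. By Lemma \ref{compare}(1) and \eqref{quot},
$$d^2\ \leq\ c_j(N)\,c_{k-j}(Q_{k-j})\,H^{n-k}\ \lesssim\ \delta_1\cdots\delta_{k-j}\;c_j(N)H^{n-j}.$$
Since $d\asymp\delta_1\cdots\delta_k$, this is the required lower bound.
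\end{proof}

\end{document}
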